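\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\PT}{\mathbb{P}T^*}
\newcommand{\ST}{\mathbb{S}T^*}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}

\title[Hypersurfaces that are closed through one point]{Rigidity of families of hypersurfaces\\ that are closed through one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study families of immersed hypersurfaces in a connected $(n+1)$-manifold whose Legendrian lifts foliate the space of contact elements. For $n\geq2$ we show that if the hypersurfaces through a single point are closed, then all of them are closed, the foliation is a fiber bundle, the universal cover of the manifold is diffeomorphic to a sphere, and the hypersurfaces lift to embedded spheres. On surfaces the same holds if all curves are closed. The manifold is not assumed to be compact, and no metric is involved. This answers both questions in Lange's paper on Besse families, and removes the minimality, compactness and parity assumptions from his theorems of Wadsley, Berger and Gromoll--Grove type, the last one on the universal cover.
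\end{abstract}

\maketitle

\section{Introduction}

If all geodesics of a Riemannian manifold are closed, then they have a common period by a theorem of Wadsley \cite{Wa75}. On the $2$-sphere they are moreover embedded and of equal length by a theorem of Gromoll and Grove \cite{GG81}; see \cite{Be78} for background. Ambrozio, Marques and Neves \cite{AMN25} began the study of an analogous situation in which geodesics are replaced by minimal hypersurfaces. Its differential topology was developed by Martins \cite{Ma26} and Lange \cite{La26}.

Let $M$ be a connected manifold without boundary of dimension $n+1\geq2$. By a \emph{foliating family} on $M$ we mean a smooth foliation of the bundle $\PT M$ of tangent hyperplanes by Legendrian leaves on which the projection to $M$ is an immersion. These immersions are the \emph{hypersurfaces} of the family, so every hyperplane is tangent to exactly one of them. A hypersurface is \emph{closed} if its leaf is compact. Following \cite{La26}, a family of closed hypersurfaces is \emph{Besse} if the leaves are the fibers of an orbifold fiber bundle, or equivalently have finite holonomy. It is \emph{Zoll} if they are the fibers of a fiber bundle.

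Martins proved that a manifold with a Zoll family of \emph{embedded} hypersurfaces is diffeomorphic to $\Sph^{n+1}$ or $\RP^{n+1}$ \cite[Theorem~A]{Ma26}. For immersed hypersurfaces Lange proved three theorems. For $n\geq2$, a foliating family of closed \emph{minimal} hypersurfaces is Besse \cite[Theorem~1.8]{La26}. A Besse family on a \emph{closed} manifold is Zoll \cite[Theorem~1.4]{La26}. The hypersurfaces of a Zoll family on an \emph{even-dimensional} manifold are embedded \cite[Theorem~1.5]{La26}. He asked whether an odd-dimensional sphere can carry a Zoll family of non-embedded hypersurfaces, and whether minimality can be dropped when $M$ is closed \cite[Questions~1.10 and~1.11]{La26}. The difficulty in the second question is that general foliations by compact leaves can have infinite holonomy in codimension at least three \cite{Su76,EV78}.

The following theorem contains these three results and settles both questions. For $n\geq 2$ its hypothesis concerns only one point of $M$.

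\begin{thm}\label{thm:main}
Consider a foliating family on a connected $(n+1)$-manifold $M$. Suppose that $n\geq2$ and the hypersurfaces through some point of $M$ are all closed, or that $n=1$ and all curves of the family are closed. Then the following hold.
\begin{enumerate}[label=(\roman*)]
\item The manifold $M$ and all hypersurfaces are closed, and the family is Zoll.
\item The universal cover of $M$ is diffeomorphic to $\Sph^{n+1}$, and the hypersurfaces of the lifted family are embedded $n$-spheres.
\item If $|\pi_1(M)|\leq2$, then all hypersurfaces are embedded and $M$ is diffeomorphic to $\Sph^{n+1}$ or $\RP^{n+1}$. Otherwise none of them is embedded.
\end{enumerate}
\end{thm}

Thus the answer to Lange's first question is negative, and the answer to the second is positive, even if $M$ is not assumed to be closed. The totally geodesic hypersurfaces of any spherical space form are closed. Hence the Euler characteristic in even dimensions, and Perelman's elliptization theorem \cite{MT07} in dimension three, give the following classification.

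\begin{cor}\label{cor:class}
A connected manifold of even dimension or of dimension three carries a foliating family of closed hypersurfaces if and only if it is diffeomorphic to a spherical space form.
\end{cor}

In Theorem~\ref{thm:main} it does not suffice that an open and dense set of hypersurfaces through a point is closed, as the equators of a punctured sphere show. The stronger hypothesis for $n=1$ is also needed, since the geodesics through a pole are closed on every $2$-sphere of revolution. For geodesics in general, hypotheses at one point are known to restrict the cohomology of $M$ \cite{BB77}, but, as this example shows, they do not force the other geodesics to close up.

Our proof rests on the fact that distinct hypersurfaces of a foliating family are everywhere transverse. As a consequence, the components of their intersections form a covering space over the space of pairs of spherical leaves, even across the diagonal; see Lemma~\ref{lem:components}. This extends Lange's bundle of double points \cite[Proposition~4.2]{La26} to pairs of hypersurfaces. On the diagonal it uses that the nodal sets of variation fields are equators, as in \cite[Proposition~2.7]{Ma26}. Like Lange, we also use the classical projective structure on Legendrian leaves \cite{Pa90}. Once embeddedness is established, the diffeomorphism type is supplied by Martins' theorem. On surfaces we prove that the family is Besse and then appeal to \cite{La26}.

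We do not determine which quotients of the sphere occur in odd dimensions at least five.

\begin{qst}
Does Corollary~\ref{cor:class} hold in all dimensions?
\end{qst}

\subsection{Structure of the paper}
Section~\ref{sec:contact} describes spherical leaves, their limits and their intersections. For $n\geq2$ we show in Section~\ref{sec:Wadsley} that the leaves through the given point have finite fundamental group, in Section~\ref{sec:closed} that all other leaves are compact, and in Section~\ref{sec:GG} that the hypersurfaces lift to embedded spheres. Surfaces are treated in Section~\ref{sec:surfaces}. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:class}.

\section{Foliating families via contact geometry}\label{sec:contact}

We work on the cosphere bundle $\mu\colon E=\ST M\to M$ with its cooriented contact structure and its fiberwise antipodal map $\tau$. The given foliation lifts to a $\tau$-invariant foliation $\cF$ of $E$. From now on leaves are leaves of $\cF$, and $L_p$ is the leaf through $p$. Fiber products over $M$ are denoted by $\times_M$. If $\mu(q)=\mu(q')$ and $q'\notin\{q,\tau q\}$, then $\mu|_{L_q}$ and $\mu|_{L_{q'}}$ are transverse at $(q,q')$.

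A \emph{transversal} is an $(n+1)$-dimensional submanifold $Y\subset E$ transverse to $\cF$. A \emph{holonomy map at} $p\in Y$ is the return map of $Y$ along a loop in $L_p$. See \cite{MM03} for holonomy, the monodromy groupoid and Reeb's local stability theorem. We begin with a standard argument from the theory of compact foliations; cf.\ \cite{Ep72,Ep76}.

\begin{lem}\label{lem:Baire}
Let $C\subset E$ be a nonempty closed set whose points lie on compact leaves. Then there is $p\in C$ such that every holonomy map at $p$, on any transversal $Y$, fixes all points of $C\cap Y$ sufficiently close to $p$.
\end{lem}

\begin{proof}
Fix a Riemannian metric on $E$. A compact leaf $L_p$ contains a closed disc around $p$ of almost full volume, and this disc has a foliated product neighborhood. So a leaf that meets a small neighborhood of $p$ in $Y$ in $k$ points has volume at least $k(\operatorname{vol}L_p-\varepsilon)$. Taking $k=1$, we see that $p\mapsto\operatorname{vol}L_p$ is lower semicontinuous on $C$. By Baire's theorem its restriction to $C$ has a point of continuity $p$. Taking $k=2$ shows that $p$ is as required.
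\end{proof}

\subsection{Spherical leaves and their limits}
Until the end of Section~\ref{sec:GG} we assume $n\geq2$. We call a leaf \emph{spherical} if it is compact with finite fundamental group. The union of the spherical leaves is $\tau$-invariant, and open by Reeb stability. For a transversal $Y$ let $Y_0\subset Y$ be the set of points on spherical leaves. We write $\cH_v=\ST_vY$, and $\cH_U=\bigcup_{v\in U}\cH_v$ for $U\subset Y$.

The leafwise homotopy classes of leafwise paths starting in $Y$ form a possibly non-Hausdorff manifold $\mathcal M$. The endpoint map $\mathcal M\to E$ is a local diffeomorphism, and the fiber of the initial point map over $v\in Y$ is the universal cover $\tilde L_v$. Transporting the contact hyperplane at the endpoint of a path back to $Y$ by linear holonomy defines a map $\Phi\colon\mathcal M\to\ST Y$. It preserves the cooriented contact structures and is therefore a local diffeomorphism; see \cite{Pa90} or \cite[Section~2.1]{La26}. For $v\in Y_0$ the map $\Phi\colon\tilde L_v\to\cH_v\cong\Sph^n$ is a covering, hence bijective. Composing $\Phi^{-1}$ with the endpoint map, we obtain a local contactomorphism
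\[
\iota\colon\cH_{Y_0}\to E,
\]
which restricts to universal coverings $\cH_v\to L_v$. We put $F=\mu\circ\iota$.

If $h$ is a holonomy transport between open sets of transversals and $v\in Y_0$, then concatenation of paths gives
\begin{equation}\label{eq:hol}
\iota(\eta\circ T_vh)=\iota(\eta)\qquad\text{for }\eta\in\cH_{h(v)}.
\end{equation}
Moreover, $T_\eta F$ maps the tangent space of $\cH_v$ onto the hyperplane $\iota(\eta)$, and the preimage of this hyperplane is the contact hyperplane. Hence, for a submanifold $U$,
\begin{equation}\label{eq:subm}
F|_{\cH_U}\text{ is a submersion at }\eta\quad\Longleftrightarrow\quad\eta|_{TU}\neq0.
\end{equation}

\begin{lem}\label{lem:limit}
Let $p\in Y$ lie in the closure of $Y_0$ and let $L=L_p$ be compact. Let $V=T_pY$, and let the linear holonomy group $\Gamma<\mathrm{GL}(V)$ of $L$ act on $\cH_p$ by $\xi\mapsto\xi A=\xi\circ A$. Put $\Omega=\Phi(\tilde L)\subset\cH_p$. Then $\iota$ extends to $\cH_{Y_0}\cup\Omega$ such that
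\begin{enumerate}[label=(\alph*)]
\item $\iota\colon\Omega\to L$ is a regular covering with deck group $\Gamma$;
\item near each point of $\Omega$, the map $\iota$ is the restriction of a local contactomorphism, defined on an open subset of $\ST Y$, that maps fibers into leaves.
\end{enumerate}
In particular, $L$ is spherical if $\Gamma$ is finite.
\end{lem}

\begin{proof}
For $m\in\tilde L$ let $\iota_m$ be the local inverse of $\Phi$ at $m$ followed by the endpoint map. Over $Y_0$ it agrees with $\iota$. If $\Phi(m)=\Phi(m')=\xi$, then $\iota_m$ and $\iota_{m'}$ agree on an open set with $\xi$ in its closure. So they have the same $1$-jet at $\xi$, and the paths $m,m'$ have the same endpoint and the same linear holonomy. Conversely, such paths have the same image under $\Phi$ by definition. This proves (a) and (b). If $\Gamma$ is finite, then $\Omega$ is compact and open, hence equal to $\cH_p$.
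\end{proof}

By (b), the criterion \eqref{eq:subm} also applies to the local extensions of $F$.

In the situation of the lemma, we identify a neighborhood of $p$ in $Y$ with a neighborhood of $0$ in $V$, and extend $\mu|_L$ to a local diffeomorphism $\Theta\colon L\times(-1,1)\to M$ compatible with the coorientation. Let $K\subset\Omega$ be compact. For $\xi$ near $K$ and $v\in Y_0$ near $0$, the implicit function theorem gives a unique $\eta_v(\xi)\in\cH_v$ near $\xi$ and a unique $u_v(\xi)$ near $0$ with
\[
F(\eta_v(\xi))=\Theta(\iota(\xi),u_v(\xi)).
\]
By (b), these are locally restrictions of smooth functions of $(\xi,v)$. Differentiate with respect to $v$ and apply the covector $\iota(\xi)$. Since $\iota$ is a contact map, this shows that $\partial_vu_v(\xi)|_{v=0}$ is a covector representing the ray $\xi$. With these representatives, the mean value theorem gives
\begin{equation}\label{eq:height}
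u_v(\xi)-u_w(\xi)=\xi(v-w)+o(|v-w|)\quad\text{in }C^1(K),\text{ as }v,w\to0\text{ in }Y_0.
\end{equation}
Now let $h$ be a holonomy map at $p$ with $A=T_ph\neq\id$. If $u_v(\xi)=u_{h(v)}(\xi)$, then by \eqref{eq:hol} the points
\begin{equation}\label{eq:double}
\eta_v(\xi)\quad\text{and}\quad\eta_{h(v)}(\xi)\circ T_vh
\end{equation}
of $\cH_v$ have the same image under $F$. For small $v$ they are close to $\xi$ and $\xi A$, uniformly in $\xi\in K$. In particular, they are distinct.

\subsection{Components of intersections}
Consider the proper map
\[
\pi\colon\cH_{Y_0}\times_M\cH_{Y_0}\to Y_0\times Y_0
\]
with fibers $\cH_v\times_M\cH_{v'}$.

\begin{lem}\label{lem:components}
Every point of $Y_0\times Y_0$ has a neighborhood $U$ such that $\pi^{-1}(U)$ is a finite disjoint union of open sets, each of which meets every fiber over $U$ in a nonempty connected set. Thus the components of the fibers form a finite covering space of $Y_0\times Y_0$.
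\end{lem}

\begin{proof}
Let $N$ be a component of $\cH_v\times_M\cH_{v'}$. By properness it suffices to find arbitrarily small open neighborhoods of $N$ that meet all nearby fibers in nonempty connected sets. If $\iota(\eta')\notin\{\iota(\eta),\tau\iota(\eta)\}$ for all $(\eta,\eta')\in N$, then $\pi$ is a submersion along $N$ by transversality, and Ehresmann's theorem applies.

Otherwise we can assume that $\iota(\eta')=\iota(\eta)$ for some $(\eta,\eta')\in N$, after applying $\tau$ to the second factor if necessary. The two corresponding paths define a holonomy transport from $v'$ to $v$. By \eqref{eq:hol} it reduces us to the case $v=v'$ and $\eta=\eta'$. Since $F|_{\cH_v}$ is an immersion, $N$ is then the diagonal of $\cH_v$. Apply \eqref{eq:height} with $p=v$ and $K=\cH_v$. A neighborhood of $N$ is given by the triples $(\xi,w,w')$ with $u_w(\xi)=u_{w'}(\xi)$. Its fiber is $\cH_v$ for $w=w'$, and a small perturbation of the equator $\{\xi(w-w')=0\}$ for $w\neq w'$. Both are connected as $n\geq2$.
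\end{proof}

\section{A pointed Wadsley-type theorem}\label{sec:Wadsley}

Fix $x\in M$ and let $S=\mu^{-1}(x)$. In this section we prove the following statement.

\begin{prp}\label{prp:Wadsley}
Let $n\geq2$. If all leaves through $S$ are compact, then they are all spherical.
\end{prp}

Flowing $S$ for a short time along a vector field transverse to the contact structure gives a transversal $Y\supset S$. Put $S_0=S\cap Y_0$. For $v\in S$ let $s(v)\in\cH_v$ be the image of the constant path under $\Phi$. Its kernel is $T_vS$, and $\iota(s(v))=v$ for $v\in S_0$.

For $v,v'\in S_0$ we call a pair $(\eta,\eta')\in\cH_v\times_M\cH_{v'}$ \emph{related} if it lies in the component of $(s(v),s(v'))$. For $v=v'$ this component is the diagonal. Together with Lemma~\ref{lem:components} this gives:
\begin{enumerate}[label=(R\arabic*)]
\item The related pairs form an open and closed subset of $\cH_{S_0}\times_M\cH_{S_0}$.
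\item Two points of the same sphere $\cH_v$ are related if and only if they are equal.
\end{enumerate}

Suppose that $C=S\setminus S_0$ is nonempty, and choose $p\in C$ as in Lemma~\ref{lem:Baire}. Let $L=L_p$, $V=T_pY$, $z=s(p)$ and $\Pi=T_pS=\ker z$. Let $\Gamma<\mathrm{GL}(V)$ be the linear holonomy group of $L$. We derive a contradiction in five steps. The idea is that holonomy along $L$ creates double points of nearby spherical leaves that are related, contrary to (R2).

\subsection*{Step 1: \texorpdfstring{$L$}{L} is a limit of spherical leaves}
Suppose that $p$ is an interior point of $C$ in $S$. Then $\Gamma$ fixes $\Pi$ pointwise. The local diffeomorphism $\Phi\colon\tilde L\to\cH_p$ is equivariant, so the preimage of $\{\pm z\}$ descends to a finite nonempty subset of $L$. On its complement, restriction of covectors to $\Pi$ defines a submersion to $\Sph^{n-1}$. This is the radial projection in a chart around each of the finitely many points.

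Removing small open balls around them leaves a compact connected manifold that fibers over $\Sph^{n-1}$, with each boundary component mapped diffeomorphically. The interval components of the fibers that start on a given boundary component fill an open and closed subset diffeomorphic to $\Sph^{n-1}\times[0,1]$. Hence $L$ is homeomorphic to $\Sph^n$, contradicting $p\in C$.

So $p$ lies in the closure of $S_0$. By Lemma~\ref{lem:limit}, $\Gamma$ is infinite and acts freely, properly and cocompactly on a connected open set $\Omega\subset\cH_p$ containing $z$. In particular, at most two elements $A\in\Gamma$ satisfy $zA=\pm z$, that is, $A\Pi=\Pi$.

\subsection*{Step 2: admissible holonomy}
Let $V_0\subsetneq\Pi$ be the space of $\Gamma$-fixed vectors in $\Pi$. The components of the maps $(h-\id)|_S$, for holonomy maps $h$ at $p$, vanish on $C$ near $p$, and their differentials cut out $V_0$. So we can choose the chart of $Y$ such that, near $p=0$, we have $S=\Pi$ and $C\subset V_0$.

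Let $V_1$ be any hyperplane of $\Pi$ containing $V_0$, and let $\beta$ be a linear function on $\Pi$ with kernel $V_1$. Let $D\subset S_0$ be the part of a small open ball around $0$ in $\Pi$ where $\beta>0$. Let $\Lambda\subset\cH_p$ be the great circle of covectors vanishing on $V_1$.

Let $\xi\in\Omega\setminus\Lambda$ and $A\in\Gamma$. By \eqref{eq:subm}, the local extension of $(F,\beta)$ is a submersion of $\cH_\Pi$ near $\xi$. So $(\xi,\xi A)$ has arbitrarily small neighborhoods that meet $\cH_D\times_M\cH_D$ in nonempty connected sets. By (R1), either all or none of the pairs in such a set are related. In the first case we call $A$ \emph{admissible}. This condition is locally constant in $\xi$, so it only depends on the component $\Omega'$ of $\Omega\setminus\Lambda$ containing $\xi$. The identity is admissible by (R2).

\begin{lem}\label{lem:adm}
For every component $\Omega'$ of $\Omega\setminus\Lambda$ the following hold.
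\begin{enumerate}[label=(\alph*)]
\item There is an infinite subgroup $\Gamma(\Omega')<\Gamma$ of admissible elements.
\item If $A$ is admissible, then the function $(\xi,v)\mapsto\xi(Av-v)$ does not take both signs on $\Omega'\times\{v\in\Pi\mid\beta(v)>0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix $\xi\in\Omega'$. Since $(F,\beta)$ is a submersion, there is a path $\eta_r\in\cH_{v_r}$, $0<r\leq1$, with $v_r\in D$, $F(\eta_r)=F(\xi)$, and $\eta_r\to\xi$ as $r\to0$. As $L$ and $\tau L$ are not spherical, transversality shows that the closed manifolds $\cH_v\times_ML$, $v\in D$, form a fiber bundle over $D$. Their $\Gamma$-coverings are $\cH_v\times_M\Omega$. Let $N_r$ be the component of $(\eta_r,\xi)$ in $\cH_{v_r}\times_M\Omega$. By local triviality, its stabilizer $\Gamma(\Omega')<\Gamma$ does not depend on $r$.

As $v'\to0$ in $D$, the maps $F|_{\cH_{v'}}$ converge to $F|_\Omega$ smoothly on compact subsets of $\Omega$. If $\Gamma(\Omega')$ were finite, then $N_r$ would be compact and have infinitely many disjoint translates. By transversality, any finite number of them would persist as distinct components of $\cH_{v_r}\times_M\cH_{v'}$ for small $v'$. But the number of these components is finite and independent of $v'\in D$ by Lemma~\ref{lem:components}. So $\Gamma(\Omega')$ is infinite.

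Given $A\in\Gamma(\Omega')$, choose $r$ small and join $(\eta_r,\xi)$ to $(\eta_r,\xi A)$ by a path in $N_r$. For small $v'\in D$, transversality gives a nearby path in $\cH_{v_r}\times_M\cH_{v'}$. It starts near $(\xi,\xi)$, hence at a related pair, and ends near $(\xi,\xi A)$. So $A$ is admissible.

(b) Otherwise $A\neq\id$, and there is a path $(\xi_r,v_r)$, $0\leq r\leq1$, at whose ends the function has opposite signs. Let $h$ be a holonomy map with $T_ph=A$. By \eqref{eq:height}, for every small $t>0$ there is an $r$ with $u_{h(tv_r)}(\xi_r)=u_{tv_r}(\xi_r)$. Then \eqref{eq:double} gives two distinct points of $\cH_{tv_r}$ close to $\xi_r$ and $\xi_rA$. For small $t$ they are related, since $A$ is admissible and the path is compact. This contradicts (R2).
\end{proof}

Since $v$ in (b) can be changed by arbitrary vectors of $V_1$, every admissible element fixes $V_1$ pointwise. By (a), some such element does not preserve $\Pi$, and it then determines $V_1$ as its space of fixed vectors in $\Pi$. As $\Gamma$ is countable, there are only countably many hyperplanes $V_1$ between $V_0$ and $\Pi$. Therefore $V_1=V_0$. In particular, $\Lambda$ is $\Gamma$-invariant.

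\subsection*{Step 3: \texorpdfstring{$\Gamma$}{Gamma} is virtually cyclic}
Fix $v\in\Pi$ with $\beta(v)>0$. We refer to the components of the nonempty set $\Omega\cap\Lambda\ni z$ as \emph{arcs}. Each arc is adjacent to one or two components of $\Omega\setminus\Lambda$, and each such component is adjacent to an arc.

Let $A$ be admissible for $\Omega'$ with $A\Pi\neq\Pi$. Then $Av-v\notin\Pi$, so $\xi(Av-v)$ changes sign at each of its zeros, both on $\cH_p$ and on $\Lambda$. Lemma~\ref{lem:adm}(b) thus implies
\begin{equation}\label{eq:nozero}
\xi(Av-v)\neq0\quad\text{on $\Omega'$ and on all arcs adjacent to it.}
\end{equation}
So the arcs adjacent to $\Omega'$ lie in an open half circle. The stabilizer of $\Omega'$ in $\Gamma$ preserves their convex hull, and a subgroup of index at most two fixes its endpoints. In an affine coordinate with one endpoint at infinity, this subgroup acts by increasing affine maps of $\R$. It acts freely and properly on an open subset, so it is a discrete group of such maps, and therefore cyclic. Hence the stabilizer of $\Omega'$ is virtually cyclic.

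Each arc covers a circle in $L$, so its stabilizer is infinite cyclic. Two arcs adjacent to the same $\Omega'$ thus have commensurable stabilizers. Since $\Omega$ is connected, the same holds for any two arcs. So the endpoints of all arcs are periodic points of a generator of one of these stabilizers. This generator acts on $\Lambda$ projectively, with a fixed point and with infinite order, and so it has at most four periodic points. Hence there are only finitely many arcs and components $\Omega'$, and $\Gamma$ is virtually cyclic.

\subsection*{Step 4: the holonomy is a homothety}
By Step~3 we can choose an element $A$ of infinite order that lies in all the groups $\Gamma(\Omega')$, and $\Omega/\langle A\rangle$ is compact. We have $A\Pi\neq\Pi$, since $A^2$ does not fix $z$. By \eqref{eq:nozero}, $\xi(Av-v)$ has no zero on $\Omega$. So $d=\pm(Av-v)$, with a suitable sign, is a nonzero element of the closed convex cone
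\[
Q=\{e\in V\mid\xi(e)\geq0\text{ for all }\xi\in\Omega\}.
\]
We have $AQ=Q$. Since $\Omega$ is open, the nonzero elements of $Q$ are positive on $\Omega$. In particular, $Q$ contains no line and $Q\cap\Pi=0$.

If a linear map preserves a closed convex cone with nonempty interior that contains no line, then its spectral radius is an eigenvalue with an eigenvector in the cone \cite{Bi67}. We apply this to $A^{-1}$ and $A$ on the span of $Q$. We obtain eigenvectors $e_1,e_2\in Q$ whose eigenvalues $0<\lambda_1\leq\lambda_2$ are the smallest and the largest modulus of an eigenvalue of $A$ on this span.

Suppose that $\lambda_1\neq\lambda_2$ or that $\lambda_1=\lambda_2=1$. Choose $\alpha\in\R$ with $\lambda_1^\alpha\lambda_2^{1-\alpha}=1$, taking $\alpha=1$ in the second case. For $0\neq v_0\in V_0$ the function
\[
\xi\mapsto\xi(v_0)\,\xi(e_1)^{-\alpha}\,\xi(e_2)^{\alpha-1}
\]
is well defined on $\Omega/\langle A\rangle$. The vector $v_0$ is not in the span of those $e_i$ that occur with a nonzero exponent. Indeed, $e_i\notin\Pi$, and if both occur, then $\lambda_1,\lambda_2\neq1$. So the function has no critical point, contradicting compactness.

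Hence $\lambda_1=\lambda_2=:\lambda\neq1$, and the span of $Q$ injects into the plane $V/V_0$. If $Q$ were two-dimensional, then $A^2$ would preserve both of its edges, so it would be scalar on $V/V_0$ and fix $z$. Thus $Q$ is the ray spanned by $d$, and $Ad=\lambda d$. Since $V=V_0\oplus\R v\oplus\R d$, the map $A-\id$ has rank one. With $H=\ker(A-\id)$ we get
\[
V=\R d\oplus H,\qquad A(ad+b)=\lambda ad+b\quad\text{for }a\in\R,\ b\in H.
\]
Normalizing $\xi(d)=1$ identifies $\Omega$ with an open subset of $H^*$, on which $A$ acts by multiplication with $\lambda^{-1}$. It misses the fixed point $0$. The quotient $\Omega/\langle A\rangle$ is compact and open in the connected manifold $(H^*\setminus0)/\langle A\rangle$. Therefore $\Omega=H^*\setminus0$.

\subsection*{Step 5: excluding the homothety}
In the remaining case the linearized holonomy creates no double points. We use the compactness of nearby leaves to show that the holonomy itself does.

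Replacing $A$ by a power, we assume $\lambda\leq1/10$. It is still admissible for all $\Omega'$, and $Av-v$ is still a nonzero multiple of $d$. Choose a Euclidean norm on $H$ for which $z\in H^*$ has norm at most one. For $e=ad+b$ write $b=b(e)$ and $|e|=\max(|a|,|b|)$, and call $e$ \emph{flat} if $|a|\leq|b|$. All vectors of $\Pi$ are flat. We normalize $|v|=1$.

Let $h$ be a holonomy map with $T_ph=A$, restricted to a closed ball on which $h-A$ is $\frac1{10}$-Lipschitz. For $e=w-w'$ and $e'=h(w)-h(w')$, the $d$-coefficient of $e'$ has absolute value at most $|e|/5$, and $|b(e')-b(e)|\leq|e|/10$. Hence:
\begin{enumerate}[label=(H\arabic*)]
\item $|e'|\leq\frac{11}{10}|e|$;
\item if $e$ is flat, then $e'$ is flat and $|e'|\geq\frac9{10}|e|$;
\item if $e'$ is not flat, then $|e'|\leq\frac15|e|$.
\end{enumerate}

\emph{A double point.} Let $t_0>0$ be small, and put $d_j(t)=h^{j+1}(tv)-h^j(tv)$ for $0<t\leq t_0$. If $d_0(t),\dots,d_{j-1}(t)$ are not flat, then (H1) and (H3) give
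\begin{equation}\label{eq:decay}
|d_j(t)|\leq17\cdot5^{-j}t,\qquad|h^i(tv)|\leq9t\quad\text{for }i\leq j+1.
\end{equation}
In particular, these iterates are defined. For fixed $j$ and $t\to0$, the vector $d_j(t)/t$ tends to a nonzero multiple of $d$. So for any given $j_0$ we can choose $t_0$ such that no $d_j(t)$ with $j\leq j_0$ is flat. We take $j_0\geq5$ with $2^{-j_0}<\operatorname{dist}(v,V_0)$. All $d_j(t)$ are nonzero, as $h$ is injective. If none of them were flat, then by \eqref{eq:decay} the compact leaf through $tv$ would meet a compact part of $Y$ in infinitely many points, which is impossible.

So there is a least $j$ such that $\delta=d_j(t_1)$ is flat for some $t_1\leq t_0$, and $j>j_0$. By minimality, \eqref{eq:decay} holds for this $j$ and all $t\leq t_0$. Put $w=h^j(t_1v)$, so that $\delta=h(w)-w$.

Let $K\subset\Omega=H^*\setminus0$ be the sphere of radius $4$. The functions $\xi\mapsto a+\xi(b)$ on $K$ with $|b|=1$ and $|a|\leq3$ form a compact family, and each has zero as an attained regular value. Call $ad+b$ \emph{good} if it is nonzero and $|a|\leq3|b|$. By \eqref{eq:height} we can assume that $t_0$ was chosen so small that the following holds.
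\begin{enumerate}[label=($*$)]
\item If $w',w''\in Y_0$ have norm at most $10t_0$ and $w''-w'$ is good, then zero is an attained regular value of $(u_{w''}-u_{w'})|_K$.
\end{enumerate}
In particular, $u_{h(w)}-u_w$ has a zero on $K$.

\emph{A deformation.} We construct a path $(v',v'')$ in $D\times D$ from $(t_1v,t_1v)$ to $(t'v,t''v)$, for any $0<t'\ll t''\ll t_1$, along which $h^{j+1}(v'')-h^j(v')$ is good. We use that a nonzero difference of two flat vectors is good if their $H$-components point in opposite directions, or if one vector is at least twice as long as the other.

Let $O\subset D$ be the closed ball in $\Pi$ of radius $2^{-j}t_1$ around $t_1v$. By \eqref{eq:decay} and (H1), the iterates of $O\cup[0,t_1]v$ up to order $j+1$ have norm at most $10t_0$. For $v'$ in this set, (H2) shows that $e(v')=h^j(v')-w$ is flat and that
\[
|e(v')|\geq(9/10)^j\,|v'-t_1v|.
\]
Again by (H2), the map $b\circ e\colon O\to H$ is injective. By invariance of domain its image contains the ball of radius $(9/20)^jt_1$ around $0$. This radius exceeds $2|\delta|$ by \eqref{eq:decay}, as $j\geq5$. So the set $\{|e|=2|\delta|\}$ is an $(n-1)$-sphere contained in $O$, and $|e(0)|>2|\delta|$.

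First keep $v''=t_1v$, so that $h^{j+1}(v'')-h^j(v')=\delta-e(v')$. Move $v'$ in $O$ such that $b(e(v'))$ runs along the segment from $0$ to $-2b(\delta)$. Next move it within the connected set $\{|e|=2|\delta|\}$ to the point of this set on $[0,t_1]v$ that is closest to $0$. Then move it along $[0,t_1]v$ to $t'v$, so that $|e|\geq2|\delta|$ throughout. Finally keep $v'=t'v$ and move $v''$ along $[0,t_1]v$ to $t''v$. In this last stage $h^{j+1}(v'')$ and $h^j(v')$ are flat, and the first is at least twice as long as the second if $t'/t''$ is small. So the difference is good along the whole path.

\emph{The contradiction.} By ($*$), we can choose a zero $\xi\in K$ of $u_{h^{j+1}(v'')}-u_{h^j(v')}$ continuously along this path. By \eqref{eq:hol} we obtain a path
\[
\bigl(\eta_{h^j(v')}(\xi)\circ T_{v'}h^j,\ \eta_{h^{j+1}(v'')}(\xi)\circ T_{v''}h^{j+1}\bigr)\in\cH_D\times_M\cH_D.
\]
Its initial pair is the image of the pair \eqref{eq:double} in $\cH_w$ under the bijection $\cH_w\to\cH_{t_1v}$ induced by $h^j$. It consists of distinct points, so it is not related by (R2). By (R1), neither is the final pair.

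Now keep $j$ fixed and let $t''\to0$ and $t'/t''\to0$. By \eqref{eq:height}, a subsequence of the final pairs converges to $(\xi A^j,\xi A^{j+1})$ for some $\xi\in K$ with $\xi(A^{j+1}v)=0$. If $\xi$ were in $\Lambda$, then $\xi A^{j+1}$ would vanish on $V_0\oplus\R v=\Pi$ and so be equal to $z$. But its norm in $H^*$ is $4\lambda^{-j-1}>1$. Hence $\xi A^j\in\Omega\setminus\Lambda$. Since $A$ is admissible, the final pairs in the subsequence are eventually related. This contradiction proves Proposition~\ref{prp:Wadsley}.\qed

\section{From one point to all hypersurfaces}\label{sec:closed}

\begin{prp}\label{prp:closed}
Let $n\geq2$ and let $M$ be simply connected. If all leaves through $S=\mu^{-1}(x)$ are spherical, then $M$ and all leaves are compact.
\end{prp}

We keep $Y$, $s$ and the relation from Section~\ref{sec:Wadsley}, now with $S_0=S$. The closed $2n$-manifold $\cH=\cH_S$ is the space of classes of leafwise paths starting in $S$. So $\tau$ acts freely on it, covering the antipodal map of $S$, with $F\circ\tau=F$ and $\tau\circ s=s\circ\tau$. The quotient $\bar\cH$ is an $\Sph^n$-bundle over $S/\tau=\RP^n$ with an induced map $\bar F\colon\bar\cH\to M$.

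Applying $\tau$ to one entry of a related pair gives a related pair. Thus the relation descends to a reflexive and symmetric relation that is open and closed in $\bar\cH\times_M\bar\cH$, and related points over the same point of $\RP^n$ are equal. Let $\bar\cH_\ell$ be the part of $\bar\cH$ over a projective line $\ell\subset\RP^n$.

\begin{lem}\label{lem:degree}
The manifold $M$ is closed, and $\bar F\colon\bar\cH_\ell\to M$ has degree one modulo two.
\end{lem}

\begin{proof}
For a regular value $y$ of $\bar F$, the fiber $\bar F^{-1}(y)$ is a closed $(n-1)$-manifold. Call one of its components \emph{odd} if it represents the generator of $H_{n-1}(\RP^n;\Z_2)$. Since $n\geq2$, the images of any two odd components in $\RP^n$ intersect. Hence two related odd components are equal.

On any fiber of $\bar F$, the set of points related to $\eta$ is a locally constant function of $\eta$, by compactness. Thickening the level sets of this function, we find around every point of $M$ a ball $U$ and a finite decomposition $\bar F^{-1}(U)=\bigsqcup O_i$ into open sets with the following property. For points of $O_i$ and $O_k$ with the same image in $M$, being related only depends on $(i,k)$, and it holds for $i=k$.

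As $\bar F\colon O_i\to U$ is proper, the class of $O_i\cap\bar F^{-1}(y)$ in $H_{n-1}(\RP^n;\Z_2)$ is the same for all regular values $y\in U$. Call $O_i$ odd if this class is nonzero. Then $O_i$ maps onto $U$ and contains exactly one odd component over each regular value, whereas the other pieces contain none. Two such decompositions locally have a common refinement, and each odd piece contains exactly one odd piece of the refinement. So the odd pieces glue to a finite covering space of $M$, whose fiber over a regular value is the set of odd components.

This covering is trivial, as $M$ is simply connected. Fix a sheet. The condition that $\eta\in\bar\cH$ is related to the points over $\bar F(\eta)$ of the corresponding odd piece is locally constant in $\eta$. It holds somewhere, hence everywhere. As related odd components are equal, there is at most one sheet.

There is also at least one. Indeed, work in a chart centered at $x$ and let $y\neq0$ be a small regular value. The $v\in S$ for which the local hypersurface tangent to $v$ at $x$ passes through $y$ form a small perturbation of the equator $\{v(y)=0\}$. This gives an odd component over $y$.

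Hence every regular fiber represents the generator of $H_{n-1}(\RP^n;\Z_2)$. So $\bar F$ is surjective and $M$ is closed. The degree in question is the intersection number of a regular fiber with $\ell$, which is odd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:closed}]
We use coefficients in $\Z_2$. By Lemma~\ref{lem:degree}, $H^*(M)$ injects into the cohomology of an $\Sph^n$-bundle over a circle. As $H^1(M)=H^n(M)=0$, the manifold $M$ is a $\Z_2$-homology sphere. Its Euler characteristic is even, so the Gysin sequence provides a class $\theta\in H^n(E)$ with $\theta[S]=1$.

The bundle $\cH\to S$ is the sphere bundle of $T^*S\oplus\R\cong S\times\R^{n+1}$. In this trivialization the conormal sections $s$ and $-s$ are the identity and the antipodal map, so they are homologous modulo two. As $\iota\circ s$ is the inclusion of $S$, the class $\iota^*\theta$ is nonzero on $-s(S)$, which is a deformation retract of $\cH\setminus s(S)$. Thus on $\cH\setminus s(S)$ the class $\iota^*\theta$ is the pullback of the generator $\omega\in H^n(S)$.

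Suppose that $L$ is a non-compact leaf. It lies in the compact set $Z\subset E$ of points on non-spherical leaves. On the manifold
\[
\{(q,\eta)\in E\times_M\cH\mid q\neq\iota(\eta),\ q\neq\tau\iota(\eta)\},
\]
transversality allows us to lift every vector field on $S$ to a vector field whose $E$-component is tangent to $\cF$. Such lifts preserve the compact subset $Z\times_M\cH$ and are therefore complete on it. Hence $X=L\times_M\cH\to S$ is a fiber bundle, where $L$ carries its leaf topology. Since $S$ is simply connected, each component $X_0$ of $X$ is a bundle over $S$ whose fiber $N$ is a connected $(n-1)$-manifold.

The two maps $X_0\to E$ given by $q$ and by $\iota(\eta)$ cover the same map to $M$ and are nowhere antipodal, so they are homotopic. The first pulls back $\theta$ to zero, because $H^n(L)=0$. The image of $X_0$ in $\cH$ misses $s(S)$, because $L$ misses $S$. So $\omega$ pulls back to zero on $X_0$. In the exact Wang sequence
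\[
H^{n-1}(N)\longrightarrow H^0(N)\longrightarrow H^n(X_0)
\]
the second map sends $1$ to the pullback of $\omega$. Therefore $H^{n-1}(N)\neq0$, so that $N$ and $X_0$ are compact.

Consequently, all components of the $n$-manifold $L\times_M\bar\cH_\ell$ are compact. As $L$ is not compact, the proper map $L\times_M\bar\cH_\ell\to L$ has degree zero modulo two. But it is the pullback of $\bar\cH_\ell\to M$ under the transverse map $\mu|_L$, so its degree is one by Lemma~\ref{lem:degree}, a contradiction.
\end{proof}

\section{A Gromoll--Grove-type theorem in all dimensions}\label{sec:GG}

\begin{prp}\label{prp:GG}
Let $n\geq2$, let $M$ be simply connected, and suppose that all leaves are spherical. Then the leaves are the fibers of an $\Sph^n$-bundle $E\to B$, they are embedded by $\mu$, and any two hypersurfaces intersect.
\end{prp}

\begin{proof}
By Lemma~\ref{lem:limit}, the fundamental group of a leaf $L_p$ is its linear holonomy group $\Gamma$, and it acts freely on $\Omega=\cH_p$. So no nontrivial element of $\Gamma$ has eigenvalue one, and by Reeb stability all other leaves near $L_p$ have trivial holonomy. Thus the union $R$ of the leaves with trivial holonomy is the complement of a closed submanifold of codimension $n+1\geq3$. It is an $\Sph^n$-bundle over a manifold $B$.

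As $E$ is simply connected, so are $R$ and $B$. Likewise, $R\times_MR$ is connected, because $E\times_ME$ is. By Lemma~\ref{lem:components}, applied to small transversals, the components of the fibers of
\[
R\times_MR\to B\times B
\]
form a covering space of $B\times B$. It is connected and the base is simply connected. So $L\times_ML'$ is nonempty and connected for all leaves $L,L'\subset R$. The diagonal is a component of $L\times_ML$, and hence $\mu|_L$ is injective.

Suppose that some leaf $L_p$ has a holonomy map $h$ with $A=T_ph\neq\id$. For $v\neq0$ the function $\xi(Av-v)$ changes sign on $\cH_p$. By \eqref{eq:height}, $u_{h(tv)}-u_{tv}$ has a zero for small $t>0$. By \eqref{eq:double}, $\mu$ is then not injective on the leaf $L_{tv}\subset R$, a contradiction. Hence $R=E$.
\end{proof}

\section{Families of closed curves on surfaces}\label{sec:surfaces}

For closed surfaces the next statement follows from Epstein's theorem \cite{Ep72}, as noted in \cite{La26}. We replace compactness by a count of intersection points.

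\begin{prp}\label{prp:surface}
If $n=1$ and all leaves are compact, then the family is Besse.
\end{prp}

\begin{proof}
Passing to a double cover, we can assume that $M$ is orientable. Then $E$ and $\cF$ are orientable, so holonomy maps preserve the orientation. Let $R$ and $C$ be the unions of the leaves with trivial and with infinite holonomy. By Reeb stability $R$ is open and $C$ is closed. The remaining leaves are isolated, since their holonomy is conjugate to a rotation.

We first claim the following. If $W$ is a component of $R$ and $h$ is a holonomy map at a point $q$ of a transversal $Y$, then some iterate $h^k$, $k\geq1$, is the identity on $W\cap Y$ near $q$. To see this, choose a leaf $L_0$ through a point of $\mu^{-1}(\mu(q))\setminus\{q,\tau q\}$. By transversality, the finite number $\#(L_0\times_ML)$ is locally constant in $L\subset W$, $L\neq L_0,\tau L_0$. It is constant, since $W/\cF$ is a connected surface. Distinct points of $L\cap Y$ near $q$ give distinct points of $L_0\times_ML$. Hence all leaves in $W$ meet a fixed neighborhood of $q$ in $Y$ in at most $m$ points, for some $m$. The claim holds with $k=m!$.

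Suppose that $C\neq\emptyset$. By Lemma~\ref{lem:Baire} there are $p\in C$ and a small open transverse disc $Y$ around $p$ such that the return map $h$ of $L_p$ fixes $C\cap Y$ pointwise. Let $O$ be a component of $Y\setminus C$, and let $q\in C\cap Y$ be a boundary point of $O$. The set $O\cap R$ is connected and dense in $O$. So by the claim $h^k=\id$ on $O$ near $q$ for some $k$, and $(T_qh)^k=\id$.

The point $q$ is not isolated in $C\cap Y$. Otherwise $O$ would contain a punctured neighborhood of $q$, and $L_q$ would have finite holonomy by the claim. So $T_qh$ has eigenvalue one. As it has finite order and preserves the orientation, $T_qh=\id$. Therefore
\[
h^k(v)-v=k\,(h(v)-v)+o(|h(v)-v|)\qquad\text{as }v\to q,
\]
and $h=\id$ on $O$ near $q$. The fixed points of $h$ in $O\cap R$ form an open and closed subset, since the holonomy is trivial there. Thus $h=\id$ on $O$. As $O$ was arbitrary, $h=\id$ on $Y$, contradicting $p\in C$.
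\end{proof}

\section{Topological classification}\label{sec:class}

We use two known results.
\begin{enumerate}[label=(\Alph*)]
\item For $n\geq2$, an $(n+1)$-manifold with a Zoll family of embedded hypersurfaces is diffeomorphic to $\Sph^{n+1}$ or $\RP^{n+1}$, and the space of hypersurfaces is homeomorphic to $\RP^{n+1}$ \cite[Theorems~A and~B]{Ma26}.
\item A surface with a Besse family is diffeomorphic to $\Sph^2$ or $\RP^2$, the family is Zoll, and its curves are embedded \cite[Corollary~1.6]{La26}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=1$ the theorem follows from Proposition~\ref{prp:surface} and (B), applied to $M$ and to its universal cover.

Let $n\geq2$. By Proposition~\ref{prp:Wadsley} the leaves through the given point are spherical. The same then holds for the lifted family at a point of the universal cover $\tilde M$. By Proposition~\ref{prp:closed}, $\tilde M$ and all leaves in $\tilde E=\ST\tilde M$ are compact. By Proposition~\ref{prp:Wadsley}, applied at every point of $\tilde M$, they are all spherical. So by Proposition~\ref{prp:GG} they are the fibers of a bundle $\tilde E\to B$ and project to embedded spheres. In particular, $\tau$ acts freely on $B$, and the lifted family is Zoll with parameter space $B/\tau$. By (A), $\tilde M$ is diffeomorphic and $B$ is homeomorphic to $\Sph^{n+1}$. This proves (ii).

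The deck group $G\cong\pi_1(M)$ is finite, and $\hat G=G\times\langle\tau\rangle$ acts freely on $\tilde E$ with quotient $\PT M$. If $g\in G$ fixes a point of $B$, then it preserves a cooriented embedded hypersphere, and hence the closure of its positive side. This is a topological ball by the generalized Sch\"onflies theorem, so $g=1$ by Brouwer's fixed point theorem. Thus $G$ acts freely on $B$.

Suppose that $k=g\tau$ fixes $\sigma\in B$. Then $k^2=g^2=1$, and we argue as in \cite[Lemma~3.3]{La26}. Under the identification $\tilde E\cong\ST B$ given by $\Phi$, the element $k$ acts on $\ST_\sigma B$ by $\xi\mapsto-\xi\circ T_\sigma k$, since it reverses the coorientation. This action is free, so the involution $T_\sigma k$ has no eigenvalue $-1$ and is the identity. As $k$ preserves a Riemannian metric, it acts trivially on $B$. So every element of $\hat G$ acts on $B$ either trivially or without fixed points. Hence $\PT M\to B/\hat G$ is a proper submersion onto a manifold whose fibers are the leaves of the given foliation. This proves (i).

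Suppose that some hypersurface in $M$ is embedded, and let $\Sigma\subset\tilde M$ be a lift, corresponding to $\sigma\in B$. For each $g\in G$ the hypersurfaces $\Sigma$ and $g\Sigma$ intersect by Proposition~\ref{prp:GG}. If they were distinct, they would intersect transversally and produce a double point in $M$. So $G\sigma\subset\{\sigma,\tau\sigma\}$, and $|G|\leq2$.

Conversely, the case $|G|=1$ is covered by (ii), so let $G=\{1,g\}$. The group $\hat G\cong\Z_2\times\Z_2$ cannot act freely on a sphere \cite{Sm44}, so $g\tau$ acts trivially on $B$. Thus $g$ preserves every hypersurface in $\tilde M$, and their quotients in $M$ are embedded. By (A), $M$ is diffeomorphic to $\RP^{n+1}$. This proves (iii).
\end{proof}

\end{document}
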